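# Exact limits on two-slit-type interference from a single atom at arbitrary intensity and laser linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent lasers can ionize an atom through two intermediate levels that act as a pair of slits. The resulting interference has been described by a two-photon matrix element, from which the laser phases drop out. Here the problem is treated to all orders in the couplings to the intermediate levels. For Gaussian pulses we bound the dependence on the carrier phases without the rotating wave approximation. For a decaying three-level atom we derive the necessary and sufficient condition on the pulse shapes under which the two pathways stay locked during the entire buildup of the signal. The main result concerns continuous-wave lasers with Lorentzian lines. We find in closed form the supremum of the degree of coherence between the pathways over all intensities, detunings and additional stationary couplings. It depends only on the two natural widths and the two laser widths. It is approached with the two lasers alone, and it can exceed the weak-field value by an arbitrarily large factor.

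## I. Introduction

The fringe contrast in Young's experiment measures how coherent the waves leaving the two slits are. In the atomic version realized by Pursehouse *et al.* [1], the slits are the 5p and 6p levels of rubidium. An infrared laser excites 5p and ionizes 6p, while a blue laser does the reverse. Each pathway takes one photon from each beam, so the lasers need not be phase locked.

Wätzel, Murray and Berakdar [2] asked how this picture changes for stronger or shorter pulses. From numerical propagation and second-order perturbation theory they concluded that the two-photon matrix element suffices beyond about ten optical cycles. Their treatment contains neither spontaneous decay nor laser phases that drift during the interaction.

Related questions have a longer history. The phase insensitivity of two competing two-photon routes was recognized by Chen, Brumer and Shapiro [3] and exploited in barium [4,5]. Excited-state coherence induced by two uncorrelated noisy fields has been simulated [6], and exact solutions for the driven, damped V system are available [7]. Most recently, Dubois *et al.* [8] expressed the contrast of two-photon photoelectron interference through correlation functions of arbitrary quantum light, in lowest-order perturbation theory. To our knowledge, the largest contrast that given lasers can sustain has not been determined.

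We determine it here. Let $\gamma_j$ be the natural half-width of level $j$, let $b_j$ be the half-width of the laser that excites it, and put $\kappa_j=\gamma_j+b_j$. The stationary degree of coherence $\mu$ between the pathways obeys

$$
|\mu|^2\le\mu_{\max}^2=\frac{1}{\kappa_1+\kappa_2}\max\left\{\frac{\gamma_2(\gamma_1+\kappa_2)}{\kappa_2},\ \frac{\gamma_1(\gamma_2+\kappa_1)}{\kappa_1}\right\},\tag{1}
$$

and no smaller constant is possible.

Section II treats the carrier phases and sets up the equations of motion. Section III follows the buildup in time, and Sec. IV derives Eq. (1). In Sec. V we show how the limit is approached and how the interference can be identified under saturation. All formulas are in atomic units.

## II. Propagation in the two-color field

We first consider an undamped atom without the rotating wave approximation:

$$
H(t)=H_0+F(t)D,\qquad F(t)=\sum_{j=1,2}\mathcal E_j\,f(t-\tau_j-s)\cos(\omega_jt+\phi_j).\tag{2}
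$$

Here $f(t)=e^{-t^2/2\sigma^2}$, and $s$ is an auxiliary common shift of the envelopes. The operator $H_0$ is arbitrary. The dipole operator is assumed bounded, $\|D\|=d$, as it is in any finite basis.

The atom starts in an eigenstate $\psi_0$ of $H_0$. We measure a projector $\Pi$ that commutes with $H_0$, such as a level or a bin of photoelectron momenta. With $U$ the interaction-picture propagator over the whole pulse, the signal is $P(\boldsymbol\phi,s)=\langle\psi_0|U^\dagger\Pi U|\psi_0\rangle$. Following Roudnev and Esry [9], we expand it in the phases. Translating the time variable by $s$ gives

$$
P(\boldsymbol\phi,s)=P(\boldsymbol\phi+\boldsymbol\omega s,0)=\sum_{\mathbf n\in\mathbb Z^2}P_{\mathbf n}\,e^{i\mathbf n\cdot(\boldsymbol\phi+\boldsymbol\omega s)}.\tag{3}
$$

We now make $s$ complex, a device familiar from adiabatic theory [10]. The Dyson series shows that $U(s)$ and $U(s^*)^\dagger$ are entire in $s$. Hence $P_{\mathbf n}e^{i\mathbf n\cdot\boldsymbol\omega s}$ remains the Fourier coefficient of the continued signal.

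From $\partial_t\|\psi\|^2=2\,\mathrm{Im}F\,\langle\psi|D|\psi\rangle$ we obtain $\|U\|\le\exp(d\int|\mathrm{Im}F|\,dt)$. For $s=\pm iy$ with $y>0$,

$$
\int|\mathrm{Im}f(t\mp iy)|\,dt\le e^{y^2/2\sigma^2}\int f(t)\frac{|t|y}{\sigma^2}\,dt=2y\,e^{y^2/2\sigma^2}.
$$

Put $\nu=|\mathbf n\cdot\boldsymbol\omega|$ and $\Omega_0=4d(\mathcal E_1+\mathcal E_2)$. With the appropriate sign of $s$ we find $|P_{\mathbf n}|e^{\nu y}\le\exp(\Omega_0y\,e^{y^2/2\sigma^2})$. For $\nu>\Omega_0$ the choice $y=\sigma\sqrt{\ln(\nu/\Omega_0)}$ yields

$$
|P_{\mathbf n}|\le\exp\left[-\sigma\left(\nu-\sqrt{\nu\Omega_0}\right)\sqrt{\ln(\nu/\Omega_0)}\right].\tag{4}
$$

Every harmonic whose beat frequency exceeds $\Omega_0$ thus vanishes at least exponentially with the pulse length. This holds at fixed intensity, however many Rabi cycles the pulse contains.

Slow beats are not suppressed in this way, and phase effects have indeed been observed with long two-frequency pulses [11]. However, a harmonic first appears in order $|n_1|+|n_2|$ of the Dyson series. All harmonics with $|n_1|+|n_2|>L$ therefore contribute at most $\sum_{k>L}(2A)^k/k!$, where $A=\sqrt{2\pi}\,\sigma d(\mathcal E_1+\mathcal E_2)$. At fixed area $A$ and irrational $\omega_2/\omega_1$, the entire phase dependence consequently disappears as $\sigma\to\infty$.

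Equation (4) is a rigorous counterpart of the ten-cycle rule, although it does not cover the very large field strengths of the grid calculations in Ref. [2]. It shows that the relevant clock is a beat period. For rubidium the slowest beat up to fourth order is $2\omega_1-\omega_2\approx0.23$ eV.

On longer time scales, decay and phase drift take over. From here on we keep the ground state $|0\rangle$ and the intermediate states $|1\rangle,|2\rangle$, and we make the rotating wave approximation. Laser $j$ couples $|0\rangle$ to $|j\rangle$ with half Rabi frequency $g_j(t)$ and detuning $\Delta_j=E_j-E_0-\omega_j$. The laser phases diffuse independently, with $\langle\dot\phi_j(t)\dot\phi_k(t')\rangle=2b_j\delta_{jk}\delta(t-t')$.

In the frame that rotates with the instantaneous phases, constant phases disappear and the noise average is exactly a dephasing term [12]. After the standard elimination of a flat continuum [13], and with $p_j=\rho_{jj}$,

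$$
\dot\rho=-i(H_e\rho-\rho H_e^\dagger)+2\sum_{j=1,2}p_j\big(\gamma_j|0\rangle\langle0|+b_j|j\rangle\langle j|\big),\tag{5}
$$

$$
H_e=\sum_{j=1,2}\Big[(\Delta_j-i\kappa_j)|j\rangle\langle j|+g_j|j\rangle\langle0|+g_j^*|0\rangle\langle j|-i|g_j|^2V^{(j)}\Big]-iG^\dagger WG .
$$

The matrices $G$, $W$ and $V^{(j)}$ act on the excited pair. Since each level is ionized by the other laser, $G=\mathrm{diag}(g_2,g_1)$. The constant matrix $W$ describes ionization into the common continuum and Raman coupling. The constant diagonal matrices $V^{(j)}$ contain the remaining light shifts and losses. We abbreviate

$$
\delta=\Delta_1-\Delta_2,\qquad\Gamma=\gamma_1+\gamma_2,\qquad B=b_1+b_2,\qquad K=\Gamma+B .
$$

The photoelectron current at angle $\vartheta$, integrated over the two-color energy peak, is

$$
J(\vartheta,t)=\sum_{j,k}M_j(\vartheta)M_k^*(\vartheta)\,T_{jk}(t),\qquad T=GRG^\dagger .\tag{6}
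$$

Here $R$ is the excited block of $\rho$, and $M_j\propto\langle\mathbf k|D|j\rangle\langle j|D|0\rangle$ are the numerators of the two-photon matrix element. Writing $J_j=|M_j|^2T_{jj}$, we have

$$
J=J_1+J_2+2|\mu|\sqrt{J_1J_2}\cos\varphi_{12},\qquad\mu=\frac{T_{12}}{\sqrt{T_{11}T_{22}}},\tag{7}
$$

with $\varphi_{12}=\arg(M_1M_2^*\mu)$. Thus $|\mu|$ is the fringe visibility for balanced pathways. A description by two amplitudes, as in Refs. [1,2], assumes $|\mu|=1$.

## III. From matched pulses to the cw-limit

Let $e_\pm=(1,\pm1)^T$ and $v=(\rho_{10},\rho_{20})^T$. Since $G(g_1,g_2)^T=g_1g_2e_+$, Eq. (5) gives

$$
\dot T=-\Lambda T-T\Lambda^\dagger+e_+\eta^\dagger+\eta e_+^\dagger-B\,T_{\rm off},\tag{8}
$$

$$
\Lambda=\mathrm{diag}(\gamma_j+i\Delta_j)-\dot GG^{-1}+GG^\dagger W+\sum_j|g_j|^2V^{(j)} .
$$

Here $\eta=ig_1^*g_2^*Gv$, and $T_{\rm off}$ is the off-diagonal part of $T$. The atom is in $|0\rangle$ at time $t_0$, and both fields are nonzero from then on.

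The source in Eq. (8) feeds both slits equally at any intensity. We call the pathways *locked* when $T\propto e_+e_+^\dagger$. The current is then

$$
J(\vartheta,t)=T_{11}(t)\,|M_1(\vartheta)+M_2(\vartheta)|^2 .\tag{9}
$$

Because $T\ge0$, locking is equivalent to the vanishing of $N=e_-^\dagger Te_-$.

Suppose that the two row sums of $\Lambda$ are equal, $e_-^\dagger\Lambda e_+=0$. Explicitly, this means

$$
\frac{d}{dt}\ln\frac{g_1}{g_2}=\gamma_2-\gamma_1-i\delta+\beta_1|g_1|^2+\beta_2|g_2|^2,\tag{10}
$$

where

$$
\beta_1=W_{21}+W_{22}+V^{(1)}_{22}-V^{(1)}_{11},\qquad\beta_2=-W_{11}-W_{12}+V^{(2)}_{22}-V^{(2)}_{11}.
$$

Then $e_-^\dagger\Lambda=\Lambda_-e_-^\dagger$ with $\Lambda_-=\Lambda_{11}-\Lambda_{21}$. The source drops out of the equation for $N$, which integrates to

$$
N(t)=2B\int_{t_0}^tdt'\,\mathrm{Re}\,T_{12}(t')\,\exp\left[-2\int_{t'}^t\mathrm{Re}\,\Lambda_-\,dt''\right].\tag{11}
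$$

For $B=0$ the pathways therefore stay locked at all times.

Conversely, let $T=\theta(t)e_+e_+^\dagger$ with $\theta>0$ on some interval. Since $\rho\ge0$, it annihilates the excited-state vector $G^\dagger e_-$, so $e_-^\dagger\eta=0$. Multiplying Eq. (8) from the left by $e_-^\dagger$ gives

$$
0=-\theta\,(e_-^\dagger\Lambda e_+)\,e_+^\dagger+B\theta\,e_-^\dagger .
$$

Both coefficients must vanish. Hence *the pathways are locked throughout the pulse if and only if $B=0$ and Eq. (10) holds.* In that case Rabi oscillations, spontaneous emission and depletion change only the prefactor in Eq. (9). The pattern is complete from the first instant, and only the yield builds up.

For any given pulse $g_2$, the matched partner is explicit:

$$
\xi(t)=c\,g_2(t)\exp\int_{t_0}^t\big(\gamma_2-\gamma_1-i\delta+\beta_2|g_2|^2\big)dt',
$$

$$
|g_1|^2=\frac{|\xi|^2}{1-2\,\mathrm{Re}\,\beta_1\int_{t_0}^t|\xi|^2dt'},\qquad g_1=\xi\exp\Big(\beta_1\int_{t_0}^t|g_1|^2dt'\Big).\tag{12}
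$$

Here $c\neq0$ is any constant for which the denominator stays positive. If the $\beta_j$ are negligible, two Gaussians of width $\sigma$ are matched when $\delta=0$ and $\tau_1-\tau_2=(\gamma_2-\gamma_1)\sigma^2$. A delay thus exactly erases the which-path information carried by unequal lifetimes.

For $\gamma_1=\gamma_2$ and $\delta=\beta_j=0$, Eq. (10) reduces to the proportional pulses of the Morris–Shore transformation [14]. Time-dependent generalizations of that construction were developed for coherent population transfer [15]. Equation (10) accounts for unequal decay and for ionization, and it is necessary as well as sufficient.

With $B>0$, phase diffusion degrades the locking. After a sudden switch-on, $T_{jk}\simeq|g_1g_2|^2(t-t_0)^2$, and Eq. (11) gives $N/T_{11}\simeq\tfrac23B(t-t_0)$.

To find what survives at long times we pass to constant fields $g_j>0$, with $\gamma_j>0$. We neglect the ionization rates against the radiative rates and absorb the light shifts in $\Delta_j$. Raman coupling through other levels is omitted for now and restored in Sec. IV.

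The stationary state is unique. The support of every stationary state is invariant under the decay operators $|0\rangle\langle j|$ and so contains $|0\rangle$. Two distinct stationary states would give two with orthogonal supports, namely the positive and negative parts of their difference.

Since Eq. (5) is homogeneous, we normalize to $\rho_{00}=1$. Put

$$
I_j=g_j^2,\quad\lambda_j=\kappa_j+i\Delta_j,\quad u_j=\frac{p_j}{I_j},\quad a_j=\frac{i\rho_{j0}}{g_j},\quad w=\frac{\rho_{12}}{g_1g_2}.
$$

Then $\mu=w/\sqrt{u_1u_2}$, and the stationary equations read

$$
\begin{aligned}
\gamma_ju_j&=\mathrm{Re}\,a_j, & \lambda_1a_1&=1-I_1u_1-I_2w,\\
(K+i\delta)w&=a_1+a_2^*, & \lambda_2a_2&=1-I_2u_2-I_1w^* .
\end{aligned}\tag{13}
$$

For weak fields $a_j=1/\lambda_j$ and $w=1/(\lambda_1\lambda_2^*)$, so that

$$
\frac{J}{I_1I_2}=\left|\frac{M_1}{\lambda_1}+\frac{M_2}{\lambda_2}\right|^2+\sum_j\frac{b_j}{\gamma_j}\left|\frac{M_j}{\lambda_j}\right|^2,\qquad|\mu|^2=\frac{\gamma_1\gamma_2}{\kappa_1\kappa_2}.\tag{14}
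$$

The first term is the squared two-photon matrix element. The second is the familiar incoherent excitation by light of finite bandwidth [12]. Long interaction times alone therefore do not justify the two-amplitude description.

## IV. Coherence between the two ionization pathways

The equations in the left column of (13) do not contain the intensities. They give $\mathrm{Re}[(K+i\delta)w]=\gamma_1u_1+\gamma_2u_2\ge2\sqrt{\gamma_1\gamma_2u_1u_2}$, and hence

$$
|\mu|\ge\frac{2\sqrt{\gamma_1\gamma_2}}{\sqrt{K^2+\delta^2}} .\tag{15}
$$

No intensity can wash out the interference completely.

For $\Delta_1=\Delta_2=0$ the solution is real and $Kw=\gamma_1u_1+\gamma_2u_2$. Subtracting the equations in the right column of (13), we obtain

$$
\mu=\frac{\sqrt{\gamma_1\gamma_2}}{K}\left(\sqrt X+\frac1{\sqrt X}\right),\qquad X=\frac{\gamma_2u_2}{\gamma_1u_1}=\frac{K\kappa_1+\frac{\gamma_2+B}{\gamma_1}I_1+I_2}{K\kappa_2+I_1+\frac{\gamma_1+B}{\gamma_2}I_2}.\tag{16}
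$$

For ideal lasers, $X$ runs from $\gamma_1/\gamma_2$ to $\gamma_2/\gamma_1$ as the intensities grow. The coherence starts at 1, falls to the lower bound (15), and returns to 1. For noisy lasers, saturation helps. We find $\mu^2\to\gamma_2/(\gamma_2+B)$ as $I_1\to\infty$, and $\mu^2\to\gamma_1/(\gamma_1+B)$ as $I_2\to\infty$.

We now derive the general limit (1). Let $H$ be *any* time-independent Hermitian operator on the three levels in the rotating frame. It may include a direct coupling of $|1\rangle$ to $|2\rangle$. With $Q=\gamma_1p_1+\gamma_2p_2$, stationarity means

$$
i[H,\rho]=\mathcal D(\rho)\equiv2Q|0\rangle\langle0|+\sum_j\Big(2b_jp_j|j\rangle\langle j|-\kappa_j\big\{|j\rangle\langle j|,\rho\big\}\Big).\tag{17}
$$

We assume $p_1,p_2>0$, so that $\mu$ is defined. We also assume $B>0$, since Eq. (1) otherwise reads $|\mu|\le1$.

The state $\rho$ is invertible. If $\rho\chi=0$, the expectation value of Eq. (17) in $\chi$ gives $Q|\chi_0|^2+\sum_jb_jp_j|\chi_j|^2=0$. Thus $\chi$ has at most one nonzero component, and it is an excited one. Since $p_1,p_2>0$, that component vanishes as well.

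Sauer, Gneiting and Buchleitner [16] showed that stationary states can be optimized without reference to $H$, by using the conditions $\mathrm{Tr}[\rho^k\mathcal D(\rho)]=0$. We use this idea with $k=-1$ and $k=1$, which express the constancy of the determinant and of the purity. With $m=|\mu|^2$ and $h_j=|\rho_{j0}|/\sqrt{p_j}$, the two conditions are

$$
Q(\rho^{-1})_{00}+\sum_jb_jp_j(\rho^{-1})_{jj}=K,\tag{18}
$$

$$
\sum_jp_j(\gamma_j-\kappa_jh_j^2)=\gamma_1p_1^2+\gamma_2p_2^2+Km\,p_1p_2 .\tag{19}
$$

The Schur complement formula gives $p_j(\rho^{-1})_{jj}\ge p_j(R^{-1})_{jj}=1/(1-m)$. Equation (18) therefore implies $B/(1-m)<K$, that is,

$$
Z\equiv\Gamma-Km>0 .\tag{20}
$$

To sharpen this we use the matrix $C_{jk}=\rho_{jk}/\sqrt{\rho_{jj}\rho_{kk}}$, with $j,k=0,1,2$. By Cramer's rule, Eq. (18) is equivalent to

$$
(1-m)Q+b_1(1-h_2^2)+b_2(1-h_1^2)=K\det C .
$$

Since $\det C\le1-m-h_1^2-h_2^2+2\sqrt m\,h_1h_2$, it follows that

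$$
(1-m)Q+(K-b_2)h_1^2+(K-b_1)h_2^2-2K\sqrt m\,h_1h_2\le Z .
$$

We minimize the left side over one of $h_1,h_2$ and use $(K-b_1)(K-b_2)-K^2m=KZ+b_1b_2$. This gives

$$
(1-m)Q+\frac{KZ+b_1b_2}{K-b_j}\,h_j^2\le Z,\qquad j=1,2 .\tag{21}
$$

Now suppose that $m\ge\mu_{\max}^2$. By Eqs. (1) and (20) this is the same as

$$
Z\le\frac{\gamma_1b_2}{\kappa_2}\qquad\text{and}\qquad Z\le\frac{\gamma_2b_1}{\kappa_1}.\tag{22}
$$

These inequalities bound both coefficients in Eq. (21) from below. For the coefficient of $h_1^2$,

$$
\frac{KZ+b_1b_2}{K-b_1}-\frac{\kappa_1}{\gamma_1}Z=\frac{b_1(\gamma_1b_2-\kappa_2Z)}{\gamma_1(K-b_1)}\ge0,
$$

and the same holds with the labels exchanged.

For the coefficient of $Q$, note that $b_2/\kappa_2\le B/(\gamma_2+B)$. The first inequality in (22) then gives $Z(\gamma_2+B)\le\gamma_1B$, or $KZ\le\gamma_1(Z+B)=\gamma_1K(1-m)$. The second gives the same with $\gamma_2$. Hence $1-m\ge Z/\gamma_<$, where $\gamma_<$ and $\gamma_>$ denote the smaller and the larger natural width.

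Inserting both bounds in Eq. (21) and dividing by $Z>0$, we find

$$
\gamma_j-\kappa_jh_j^2\ge\gamma_jQ/\gamma_< .\tag{23}
$$

The left side of Eq. (19) is therefore at least

$$
Q^2/\gamma_<\ \ge\ \gamma_1p_1^2+\gamma_2p_2^2+2\gamma_>p_1p_2 .
$$

Comparison with its right side gives $Km\ge2\gamma_>\ge\Gamma$, which contradicts Eq. (20). This proves Eq. (1), with strict inequality for $B>0$.

In rubidium, part of the 6p population cascades through other levels into 5p [1]. The limit survives this process. If a fraction $r$ of the decay of $|2\rangle$ feeds $|1\rangle$, the stationary equation acquires the term $2r\gamma_2p_2(|1\rangle\langle1|-|0\rangle\langle0|)$. For the given $\rho$, this amounts to the replacements

$$
\gamma_1\to\gamma_1-\epsilon,\qquad b_1\to b_1+\epsilon,\qquad\epsilon=r\gamma_2p_2/p_1 .
$$

The $\kappa_j$ are unchanged and $Q$ remains positive. If $\epsilon<\gamma_1$, Eq. (1) applies with the new parameters, and its right side increases with $\gamma_1$ at fixed $\kappa_j$. If $\epsilon\ge\gamma_1$, the derivation of Eq. (20) still applies and gives $m<\gamma_2/K<\mu_{\max}^2$. In both cases the original bound holds. Equations (13)–(16), in contrast, assume that there is no cascade.

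As an illustration, take the approximate rubidium widths $\gamma_1/2\pi=3.0$ MHz and $\gamma_2/2\pi=0.7$ MHz. With ideal resonant lasers, $|\mu|$ dips to 0.78 at intermediate intensity. For assumed laser widths $b_j/2\pi=3$ MHz, the weak-field value is 0.31. Saturating the blue transition raises it to 0.58, and no choice of stationary fields gives more than $\mu_{\max}\approx0.59$.

## V. Control and detection of the interference

### A. Role of the light shift

It remains to show that Eq. (1) cannot be improved. For $I_2\to0$, Eqs. (13) give

$$
u_1=\frac{\kappa_1}{\gamma_1|\lambda_1|^2+\kappa_1I_1},\quad w=\frac{K+i\delta-I_1u_1\lambda_2^*}{\lambda_1\,[\lambda_2^*(K+i\delta)+I_1]},\quad\gamma_2u_2=\mathrm{Re}\,\frac{1-I_1w}{\lambda_2^*}.\tag{24}
$$

The limit is regular. The bracket cannot vanish, because $\lambda_2^*$ and $K+i\delta$ both have positive real parts.

We set $\Delta_1=\Delta$, $\Delta_2=\Delta-\delta$ and $I_1=S\Delta$. Letting $\Delta\to\infty$ at fixed $\delta$ and fixed light shift $S>0$, we obtain

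$$
\Delta^2u_1\to\frac{\kappa_1}{\gamma_1},\qquad\Delta^2w\to1+\frac{b_1}{\gamma_1}\zeta,\qquad\Delta^2\gamma_2u_2\to\kappa_2+\frac{b_1}{\gamma_1}S\,\mathrm{Im}\,\zeta,
$$

where $\zeta=iS/[K+i(\delta+S)]$. Since $S\,\mathrm{Im}\,\zeta=K|\zeta|^2$,

$$
|\mu|^2\to\frac{\gamma_2\,|\gamma_1+b_1\zeta|^2}{\kappa_1\,(\gamma_1\kappa_2+b_1K|\zeta|^2)} .\tag{25}
$$

Finally we choose $\delta=S\kappa_1/\kappa_2$ and let $S\to\infty$. Then $\zeta\to\kappa_2/K$, and

$$
|\mu|^2\to\frac{\gamma_2(\gamma_1K+b_1\kappa_2)}{\kappa_1\kappa_2K}=\frac{\gamma_2(\gamma_1+\kappa_2)}{\kappa_2K}.\tag{26}
$$

This is the first entry in Eq. (1), and exchanging the lasers gives the second. Hence $\mu_{\max}$ is the exact supremum, and the two lasers suffice to approach it.

Physically, Raman transfer through the ground state copies part of the fluctuating amplitude of level 1 into level 2. Noise that is common to both slits no longer reduces the contrast. Equation (26) exceeds the weak-field value (14) by the factor $1+b_1\kappa_2/(\gamma_1K)$, which is unbounded as $\gamma_1\to0$.

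The same mechanism controls the sign of the interference. For large $S$ we have $\zeta\simeq S/(S+\delta)$, which can be tuned through negative values. If $b_1>0$, the interference term in this limit vanishes at $\zeta=-\gamma_1/b_1$ and is inverted beyond that point.

### B. Closing a slit and adding a third pathway

In Refs. [1,2] the interference term is obtained by subtracting two signals, each recorded with one laser far detuned. Under saturation this difference is not the cross term of Eq. (7), because closing one slit changes the population of the other.

Consider equal widths and equal resonant couplings, for which Eq. (16) gives $\mu=\gamma/\kappa$ at every intensity. Under strong saturation, Eqs. (13) give each excited level the normalized population $1/(3+\mu)$. With the other slit closed, the population is $1/2$. For $|M_1|=|M_2|$, the phase inferred by subtraction therefore satisfies

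$$
\cos\varphi_{\rm app}=\frac{2\mu\cos\varphi_{12}-1-\mu}{3+\mu}.\tag{27}
$$

Fully incoherent pathways would thus mimic a phase of $\arccos(-1/3)\approx109.5^\circ$. We do not claim that this explains the data of Ref. [1], which were taken with a detuned infrared laser. It does show that subtraction cannot certify interference in the saturated regime.

A test valid at every intensity follows from Eqs. (13). Reversing both detunings conjugates $w$ and leaves $u_1$ and $u_2$ unchanged. Therefore

$$
J(\Delta_1,\Delta_2)-J(-\Delta_1,-\Delta_2)=-4\,\mathrm{Im}(M_1M_2^*)\,\mathrm{Im}\,T_{12},\tag{28}
$$

which vanishes identically for incoherent pathways.

Reference [2] also considered a third laser that adds a direct amplitude $t_c$ to the pathway amplitudes $t_1,t_2$. The combination of four measurements used there obeys the identity underlying Sorkin's sum rule [17]:

$$
|t_1+t_2+t_c|^2-|t_1+t_c|^2-|t_2+t_c|^2+|t_c|^2=2\,\mathrm{Re}(t_1t_2^*).\tag{29}
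$$

An added amplitude alone therefore cannot change the extracted term. A change requires that the third field alter $t_1$ or $t_2$, or that the amplitudes differ between the four measurements. If the third field acts as a stationary coupling among the three levels, Eq. (1) limits what it can achieve.

## VI. Conclusions

We have extended the theory of the single-atom double slit beyond the two-photon matrix element. Equation (4) bounds the influence of the carrier phases for pulses of arbitrary area. Equation (10) characterizes all pulse pairs for which the pathways stay locked while the signal builds up. For continuous-wave lasers, Eq. (1) is the exact supremum of the coherence between the pathways, and it remains an upper bound in the presence of cascades.

Apart from the carrier-phase estimate, these results are exact statements about the three-level model (5). They require Rabi frequencies and detunings that are small compared with the separation from other levels. They also assume white frequency noise over that range, and lasers with narrower noise spectra need not obey Eq. (1). A quantitative comparison with rubidium would further require the magnetic sublevels and Doppler averaging.

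The most direct test would be to broaden the lasers with controlled phase noise and then raise the blue intensity on resonance. Equation (16) predicts that the coherence recovers to $\sqrt{\gamma_1/(\gamma_1+B)}$.
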